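\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Notation}{Notation}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\UB}{\mathsf{UB}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\NS}{\mathbf{NS}}
\newcommand{\Pmax}{\mathbb{P}_{\mathrm{max}}}
\newcommand{\maxUB}{\mathbf{MAX}(\mathsf{UB})}
\newcommand{\stUB}{(*)\text{-}\mathsf{UB}}
\newcommand{\st}{(*)_{\mathsf{UB}}}
\newcommand{\R}{\mathbb{R}}
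\newcommand{\pow}[1]{\mathcal{P}(#1)}
\newcommand{\ap}[1]{\langle #1\rangle}
\newcommand{\capt}{\rightsquigarrow}
\newcommand{\Seal}{\textup{(Seal)}}
\newcommand{\Capt}{\textup{(Cap)}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\cf}{cf}

\title{A short proof of tameness for set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viale showed that, given large cardinals, a strong form of Woodin's axiom $(*)$ amounts to saying that the theory of $H_{\omega_2}$ is the model companion of the theory of $V$, in a signature with predicates for the nonstationary ideal and the universally Baire sets. He also showed that every sufficiently strong set theory has a model companion, axiomatized by the $\Pi_2$-sentences which $\Pmax$ forces over $L(\UB)$.

We give short proofs of both results. The two directions of the equivalence come from one reflection lemma for $\Sigma_1$-formulae, and neither uses $\MM^{++}$. The original statements need repair at three points, and we prove that each repair is necessary.
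\end{abstract}

\maketitle

This paper reproves the main results of Viale's \cite{V}. We take for granted the basic theory of $\Pmax$ as in \cite{LH}, and we state the facts we need where they are first used. We begin with the results.

\begin{Notation}
\leavevmode
\begin{itemize}
\item $\UB$ is the family of universally Baire sets, and $B^{V[g]}$ is the reinterpretation of $B\in\UB$ in a generic extension. A subset of $H_{\omega_1}$ is called universally Baire if its set of real codes is.
\item $\NS$ is the nonstationary ideal on $\omega_1$.
\item The signature $\tau_\NS$ has constants $\emptyset,\omega,\omega_1$, a predicate symbol for each bounded formula in $\in$ and $\NS$, and a function symbol for each bounded $\in$-formula.\footnote{The symbol $f_\theta$ denotes the total function with graph $\theta$ if there is one, and is constantly $\emptyset$ otherwise. So terms can be unnested, and we shall ignore function symbols. The case distinction is harmless, because with class many Woodin cardinals $\theta$ defines a total function if and only if it does so in $H_{\omega_1}$. One direction is Levy absoluteness. For the other, collapse the argument and use Fact \ref{fac:abs}; the value is unique, so it lies in $V$ by mutual genericity. Thus the distinction is forcing invariant, and it is expressed by an atomic sentence of the signature $\sigma$ of Notation \ref{not:sigma}.}
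\item $T_\forall$ is the set of universal consequences of a theory $T$, and $T_{\forall\vee\exists}$ is the set of its consequences which are boolean combinations of universal sentences. $T^*$ is the \emph{model companion} of $T$ if $T^*$ is model complete and $T^*_\forall=T_\forall$.
\end{itemize}
\end{Notation}

\begin{Definition}
\leavevmode
\begin{itemize}
\item $\st$ holds if some filter $G$ on $\Pmax$ meets all universally Baire dense sets and $\pow{\omega_1}\subseteq L(\R)[G]$ (cf.\ \cite{AS}).
\item $\stUB$ holds if $\NS$ is saturated and there is an $L(\UB)$-generic filter on $\Pmax$ (this is the axiom of \cite{V}).
\end{itemize}
\end{Definition}

\begin{Theorem}\label{thm:main}
Assume there are class many Woodin cardinals. TFAE:
\begin{enumerate}
\item\label{main1} $\st$;
\item\label{main2} in signature $\tau_\NS\cup\UB$, the theory of $H_{\omega_2}$ is the model companion of the theory of $V$.
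\end{enumerate}
If there is also a supercompact cardinal, both are equivalent to:
\begin{enumerate}[resume]
\item\label{main3} there is an $L(\UB)$-generic filter $G$ on $\Pmax$ with $\pow{\omega_1}\subseteq L(\UB)[G]$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:main}
Assume there are class many Woodin cardinals and a supercompact cardinal. Then $\stUB$ holds if and only if $\NS$ is saturated and \eqref{main2} holds. The forward implication does not use the supercompact cardinal.
\end{Corollary}

On the way we recover the generic absoluteness theorem of \cite{V}.

\begin{Theorem}\label{thm:inv}
If there are class many Woodin cardinals, no set forcing changes the universal theory of $V$ in signature $\tau_\NS\cup\UB$.
\end{Theorem}

The second main result concerns theories rather than models.

\begin{Notation}\label{not:sigma}
The signature $\sigma$ adds to $\tau_\NS$, for each $\in$-formula $\chi$, a predicate $S_\chi$ for the relation on reals which $\chi$ defines in $L(\UB)$. The theory $\ZFC^*$ is $\ZFC$ together with the definitions of the symbols of $\sigma$. The axiom $\maxUB$ is that of \cite[Def.~2]{V}. We only need to know that it implies the existence of class many Woodin cardinals and that it persists to set-generic extensions. Both are immediate from its definition.
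\end{Notation}

\begin{Theorem}\label{thm:formal}
Let $T$ be a $\sigma$-theory containing $\ZFC^*+\maxUB+{}$``there is a supercompact cardinal''. Then $T$ has a model companion $T^*$, and TFAE for a $\Pi_2$-sentence $\psi$ of $\sigma$:
\begin{enumerate}[(A)]
\item\label{A} $T^*\vdash\psi$;
\item\label{B} $S_{\forall\vee\exists}+\psi$ is consistent for every complete $S\supseteq T$;
\item\label{C} $T$ proves that some partial order forces $\psi^{H_{\omega_2}}$;
\item\label{D} $T$ proves $L(\UB)\models[\Pmax\Vdash\psi^{H_{\omega_2}}]$, the $S_\chi$ being computed in the ground model $L(\UB)$;
\item\label{E} $T_\forall+\ZFC^*+\maxUB+\stUB\vdash\psi^{H_{\omega_2}}$.
\end{enumerate}
\end{Theorem}

These statements contain Theorems 1, 4 and 5 of \cite{V}, with three changes. Section \ref{sec:closing} shows that the results become false if any one change is undone.
\begin{enumerate}[(i)]
\item\label{rep1} Our bounded formulae may mention $\NS$. The definition of the signature in \cite{V} does not allow this, but the proof in \cite[\S2.3]{V} uses the signature in this way.
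\item\label{rep2} In \cite[Thm.~1]{V}, $\stUB$ is said to be equivalent to ``$\NS$ is \emph{precipitous} and \eqref{main2} holds''. The forward implication follows from Corollary \ref{cor:main}. In the other direction we obtain \eqref{main3}, but the saturation of $\NS$ in $V$ does not follow. With the same demand on $\NS$ on both sides, be it saturation, precipitousness or nothing, the equivalence is \eqref{main3}$\Leftrightarrow$\eqref{main2}.
\item\label{rep3} Item \ref{B} has $S_{\forall\vee\exists}$ in place of $S_\forall$, as in Viale's later paper \cite{V2}.
\end{enumerate}

The statements which mention $L(\UB)$ rely, here as in \cite{V}, on the following property of that model.
\begin{quote}
\Seal\quad In every set-generic extension all sets of reals in $L(\UB)$ are universally Baire, and $L(\UB)$ has the same theory in all set-generic extensions.
\end{quote}
In \cite{V} this is treated as part of what $\maxUB$ provides. It is a fragment of Woodin's Sealing, which Poveda derives in a recent preprint from a supercompact cardinal and class many Woodin cardinals (\cite{P}; see also \cite[\S1]{K}). So it holds under our hypotheses. A reader who prefers not to rely on \cite{P} can include it in $\maxUB$ and assume that axiom wherever we assume a supercompact cardinal. The equivalence \eqref{main1}$\Leftrightarrow$\eqref{main2} and Theorem \ref{thm:inv} do not use \Seal.

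The proof in \cite{V} develops a theory of $\UB$-correct and existentially closed countable models, whose definitions quantify over $\UB$. It combines this with the stationary tower and with the honest consistency of \cite{AS14}, and it obtains the converse implication by forcing $\MM^{++}$ and applying \cite{AS}. The results are taken up again in \cite{V1,V2} and surveyed in \cite{V3}. We use none of this machinery for Theorem \ref{thm:main}. The theorem of \cite{AS} is needed for Theorem \ref{thm:formal}, where item \ref{E} makes a consistency proof for $\stUB$ unavoidable.

The idea of eliminating a quantifier by means of iterations of countable structures is Viale's. The construction of conditions in Lemma \ref{lem:refl}, the density argument in Lemma \ref{lem:elim} and the filters $G_A$ adapt arguments of Woodin \cite{W}; see also \cite{LH,AS}. Characterizations of $(*)$ by maximality are due to Woodin and to Asper\'o and Schindler \cite{W,AS14,AS}. What we add is the choice of the predicate $F_\phi$ in Lemma \ref{lem:elim}, which is projective in the predicates of $\phi$, and the direct proof of the converse in Lemma \ref{lem:cap}.

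The plan is the following.
\begin{itemize}
\item Section \ref{sec:H1} proves the reflection lemma and Theorem \ref{thm:inv}.
\item Section \ref{sec:H2} proves Theorem \ref{thm:main}, Corollary \ref{cor:main} and Theorem \ref{thm:formal}.
\item Section \ref{sec:closing} gives the three counterexamples. Nothing else depends on it.
\end{itemize}
From now on we assume that there are class many Woodin cardinals.

\section{$\Sigma_1$-truth versus generic absoluteness for $H_{\aleph_1}$}\label{sec:H1}

By a \emph{$\Sigma_1$-formula} we mean $\exists y\,\delta$, where $\delta$ is bounded in the language $\in,\omega_1,\NS,B$ and $B$ is a finite tuple of universally Baire sets. We write as if $B$ were a single set. Every existential formula of $\tau_\NS\cup\UB$ is $\Sigma_1$.

Levy absoluteness holds in this language: $H_{\omega_2}\prec_{\Sigma_1}V$. Indeed, the transitive collapse of a hull of size $\aleph_1$ containing $\omega_1+1$ moves no real and no subset of $\omega_1$. In particular $H_{\omega_2}$ and $V$ have the same universal theory, so \eqref{main2} just says that the theory of $H_{\omega_2}$ is model complete.

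\begin{fact}[Martin--Steel, Woodin; see {\cite[Ch.~3]{LS}, \cite{St}}]\label{fac:abs}
$L(\R)$ satisfies $\mathsf{AD}$, and its sets of reals are universally Baire. If $B\in\UB$, every set definable with parameters over $(H_{\omega_1},\in,B)$ is universally Baire, and $(H_{\omega_1},\in,B)\prec(H_{\omega_1}^{V[g]},\in,B^{V[g]})$ for every set-generic $g$.
\end{fact}

\subsection{Correct iterations}

Call $A\subseteq\omega_1$ \emph{large} if $\omega_1^{L[A,r]}=\omega_1$ for some real $r$. This is a $\Sigma_1$-property.

A $\Pmax$-condition is a triple $p=(M_p,I_p,a_p)$. Here $M_p$ is a countable transitive model of enough of $\ZFC+\MA_{\aleph_1}$, the set $I_p$ is a normal ideal on $\omega_1$ in $M_p$, the pair $(M_p,I_p)$ is iterable, and $a_p$ is large in $M_p$. We have $q<p$ if $p\in H_{\omega_1}^{M_q}$ and $M_q$ contains an iteration $k\colon(M_p,I_p)\to(M^*,I^*)$ of length $\omega_1^{M_q}$ with $k(a_p)=a_q$ and $I^*=I_q\cap M^*$. We use the same letter for an iteration and for its final embedding.

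A condition $p$ is \emph{$B$-iterable} if $B\cap M_p\in M_p$ and every iteration $j\colon(M_p,I_p)\to(M^*,I^*)$ sends $B\cap M_p$ to $B\cap M^*$. It suffices to check countable iterations, so this is a first order property over $(H_{\omega_1},\in,B)$. We write $p\models\phi(b)$ if $\phi(b)$ holds in $M_p$ when $\omega_1,\NS,B$ are interpreted by $\omega_1^{M_p},I_p,B\cap M_p$.

\begin{definition}
An iteration $j\colon(M_p,I_p)\to(M^*,I^*)$ is \emph{correct} if it has length $\omega_1$ and $I^*=\NS\cap M^*$. For $b\in M_p$ we write
\[
(p,b)\capt x
\]
if $j(b)=x$ for some correct iteration $j$ of $p$.
\end{definition}

For conditions $p$, the relation $(p,b)\capt x$ is expressed by an existential formula of $\tau_\NS$.

\begin{fact}\label{fac:it}
\leavevmode
\begin{enumerate}[(a)]
\item\label{it:a} Every condition has a correct iteration \cite[Lemma 2.8]{LH}.
\item\label{it:b} At most one iteration of $p$ sends $a_p$ to a given set $A$, and it belongs to $L[r,A]$ for any real $r$ coding $p$ \cite[\S2]{LH}.
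\item\label{it:c} If $I$ is a normal precipitous ideal on $\omega_1$ in a transitive model $W$ of $\ZFC$, then every iteration of $(W,I)$ of countable length $\gamma\in W$ is well founded \cite[Lemma 1.6]{LH}.
\item\label{it:d} Some stationary set preserving forcing makes $\NS$ precipitous and $\MA_{\aleph_1}$ true: use $\Coll(\omega_1,{<}\delta)$ with $\delta$ Woodin, followed by a ccc forcing \cite[Ch.~2]{W}, \cite{Ka}.
\end{enumerate}
\end{fact}

By \ref{it:b}, the iteration witnessing $q<p$ is unique. We call it $k_{pq}$, and we let $k_{pp}$ be the identity. Then $k_{ps}=k_{qs}\circ k_{pq}$ for $s\le q\le p$. Two observations will be used repeatedly.
\begin{gather}
\text{If $q\le p$ and $(q,k_{pq}(b))\capt x$, then $(p,b)\capt x$.}\tag{$\circ$}\label{comp}\\
\text{If $\phi$ is $\Sigma_1$, $p$ is $B$-iterable, $p\models\phi(b)$ and $(p,b)\capt x$, then $\phi(x)$ holds.}\tag{$\uparrow$}\label{up}
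\end{gather}
For \eqref{comp}, let $q<p$ and let $j$ be a correct iteration of $q$. It fixes $H_{\omega_1}^{M_q}$ pointwise, so $j(k_{pq})$ is a correct iteration of $p$ which sends $b$ to $j(k_{pq}(b))$. For \eqref{up}, the last model of a correct iteration of $p$ is a transitive substructure of $H_{\omega_2}$ for $\in,\omega_1,\NS,B$.

\subsection{Reflection, and the proof of Thm.~\ref{thm:inv}}

\begin{lemma}\label{lem:refl}
Let $\phi$ be a $\Sigma_1$-formula with predicate $B$, and let $r\in H_{\omega_1}$. Then $\phi(r)$ holds if and only if there is a $B$-iterable condition $p$ with $r\in H_{\omega_1}^{M_p}$ and $p\models\phi(r)$.
\end{lemma}

\begin{proof}
Given such a $p$, we have $(p,r)\capt r$ by Fact \ref{fac:it}\ref{it:a}, so \eqref{up} applies.

Conversely, assume $\phi(r)$. By Fact \ref{fac:abs} it is enough to find $p$ in a generic extension. Let $V[g]$ be given by Fact \ref{fac:it}\ref{it:d}. Stationary sets are preserved, so $\phi(r)$ holds in $V[g]$. Let $\kappa$ be an inaccessible above the rank of the forcing, and put
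\[
p=(V_\kappa[g],\NS^{V[g]},a),
\]
where $a$ is large in $V[g]$. Then $p\models\phi(r)$. Let $h$ be $\Coll(\omega,\kappa)$-generic over $V[g]$. We check that in $V[g][h]$ the triple $p$ is a $B^{V[g][h]}$-iterable condition.

Fix trees $Y,Z\in V$ which project to $B^{V[g][h]}$ and to its complement, and an inaccessible $\lambda>\kappa$ with $Y,Z\in V_\lambda$. A countable iteration of $p$ is the restriction of an iteration $j$ of $V_\lambda[g]$ by the same ultrafilters, and $j$ is well founded by Fact \ref{fac:it}\ref{it:c}. Since $j[Y]\subseteq j(Y)$ and $j[Z]\subseteq j(Z)$, we have $\proj[Y]\subseteq\proj[j(Y)]$ and $\proj[Z]\subseteq\proj[j(Z)]$. The projections of $j(Y)$ and $j(Z)$ are disjoint, by elementarity and absoluteness of well-foundedness. Hence $\proj[j(Y)]=B^{V[g][h]}$, so $j(B^{V[g]})$ is the trace of $B^{V[g][h]}$ on the last model.
\end{proof}

The right-hand side of the lemma is a first order statement about $r$ in $(H_{\omega_1},\in,B)$, and this statement depends only on $\phi$. By Fact \ref{fac:abs} its truth value is the same in all generic extensions. This proves Theorem \ref{thm:inv}.

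\section{Model companionship versus $(*)$ for $H_{\aleph_2}$}\label{sec:H2}

In outline, the argument is this. Under $\st$, a universal formula holds of $x$ because $x$ is the image of a countable object all of whose images satisfy it, and that is an existential statement. Conversely, under model completeness a failure of genericity is an existential statement. It therefore reflects to a condition, and we get a contradiction by extending that condition into the relevant dense set.

\subsection{Proof of \eqref{main1}$\to$\eqref{main2} of Thm.~\ref{thm:main}}

We need Woodin's basic description of the $\Pmax$-extension.

\begin{fact}[{\cite[Chs.~4, 9]{W}, \cite[\S5]{LH}}]\label{fac:pmax}
Let $W$ be $L(\R)$, or $L(\UB)$ if all its sets of reals are universally Baire. Let $G$ be $W$-generic for $\Pmax$, and let $A_G=\bigcup_{p\in G}a_p$. Then the following holds in $W[G]$. Each $p\in G$ has a correct iteration $j_p$ with $j_p(a_p)=A_G$, and each element of $H_{\omega_2}$ is $j_p(b)$ for some $p\in G$ and $b\in M_p$.
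\end{fact}

By uniqueness of iterations, $j_p=j_q\circ k_{pq}$ for $q\le p$ in $G$.

For a $\Sigma_1$-formula $\phi(x)$ with predicate $B$ (tuples of variables being coded as one), let
\[
F_\phi=\{(p,b): p\in\Pmax,\ b\in M_p,\ \neg\exists x\,[(p,b)\capt x\wedge\phi(x)]\}.
\]
The formula $\exists x\,[(p,b)\capt x\wedge\phi(x)]$ is $\Sigma_1$, and its parameters are hereditarily countable. By Lemma \ref{lem:refl}, $F_\phi$ is definable over $(H_{\omega_1},\in,B)$ by a formula depending only on $\phi$. So $F_\phi$ is universally Baire.

\begin{lemma}\label{lem:elim}
Assume $\st$. For all $x\in H_{\omega_2}$,
\[
\neg\phi(x)\iff\exists (p,b)\in F_\phi\ \ (p,b)\capt x.
\]
\end{lemma}

\begin{proof}
The implication from right to left is the definition of $F_\phi$.

Assume $\neg\phi(x)$, and let $G$ witness $\st$. Then $G$ is $L(\R)$-generic, and $L(\R)[G]$ has the same $H_{\omega_2}$ and $\NS$ as $V$. By Fact \ref{fac:pmax}, $x=j_p(b)$ for some $p\in G$. Let $D$ be the set of $q\le p$ such that
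\[
(q,k_{pq}(b))\in F_\phi,\qquad\text{or}\qquad q\text{ is $B$-iterable and }q\models\phi(k_{pq}(b)).
\]
This set is definable over $(H_{\omega_1},\in,B)$, so it is universally Baire.

We show that $D$ is dense below $p$. Let $q\le p$ and $c=k_{pq}(b)$, and suppose $(q,c)\notin F_\phi$. Then the $\Sigma_1$-statement ``there is a correct iteration $k$ of $q$ such that $\phi(k(c))$'' is true. By Lemma \ref{lem:refl} it holds in a $B$-iterable condition $(N,J,a)$ with $q\in H_{\omega_1}^N$. Let $k\in N$ be a witness. Then $s=(N,J,k(a_q))$ is a $B$-iterable condition below $q$, with $k_{qs}=k$ and $s\models\phi(k_{ps}(b))$. So $s\in D$.

Now take $q\in G\cap D$. The iteration $j_q$ shows that $(q,k_{pq}(b))\capt x$. The second alternative in the definition of $D$ would give $\phi(x)$ by \eqref{up}. Hence $(q,k_{pq}(b))\in F_\phi$.
\end{proof}

The right-hand side of the lemma is an existential formula in $\tau_\NS$ and the predicate for the codes of $F_\phi$. Thus every universal formula is equivalent in $H_{\omega_2}$ to an existential one. By Robinson's test the theory of $H_{\omega_2}$ is model complete.\qed

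\subsection{Proof of \eqref{main2}$\to$\eqref{main1} of Thm.~\ref{thm:main}}

We pass through the following statement.
\begin{quote}
\Capt\quad For every universally Baire dense $D\subseteq\Pmax$, every large $A$ and every $x\in H_{\omega_2}$, there are $q\in D$ and $c\in M_q$ with $(q,\ap{a_q,c})\capt\ap{A,x}$.
\end{quote}

\begin{lemma}\label{lem:cap}
If the theory of $H_{\omega_2}$ is model complete, then \Capt\ holds.
\end{lemma}

\begin{proof}
Fix $D$. By model completeness there is a $\Sigma_1$-formula $\phi(A,x)$, with some predicate $B$, which holds in $H_{\omega_2}$ exactly when $\ap{A,x}$ is a counterexample to \Capt\ for $D$.

Suppose there is a counterexample. Apply Lemma \ref{lem:refl} to the sentence ``there are a large $A$ and an $x$ with $\phi(A,x)$''. We get a $B$-iterable condition $p$ in which it holds, with witnesses $a,b$. Since $a$ is large in $M_p$, we may change the third coordinate of $p$ and assume $a_p=a$.

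Take $q\le p$ in $D$ and a correct iteration $j$ of $q$. Let $c=k_{pq}(b)$, $A=j(a_q)$ and $x=j(c)$. Then $(q,\ap{a_q,c})\capt\ap{A,x}$, so $\ap{A,x}$ is not a counterexample. But $(p,\ap{a,b})\capt\ap{A,x}$ by \eqref{comp}, so $\phi(A,x)$ holds by \eqref{up}. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:GA}
Assume \Capt. For every large $A$, the set $G_A=\{p:(p,a_p)\capt A\}$ witnesses $\st$.
\end{lemma}

\begin{proof}
$G_A$ is upward closed by \eqref{comp}, and it meets every universally Baire dense set by \Capt.

Let $p_0,p_1\in G_A$, as witnessed by iterations $i_0,i_1$. Let $e$ map $\omega$ onto a transitive set containing $p_0$ and $p_1$. By \Capt\ there are $q\in G_A$ and a correct iteration $j$ of $q$ which sends $a_q$ to $A$ and some $\ap{k_0,k_1,\bar e}$ to $\ap{i_0,i_1,e}$. By elementarity $\bar e$ maps $\omega$ onto a transitive set, so $j$ fixes it. Hence $\bar e=e$ and $p_0,p_1\in H_{\omega_1}^{M_q}$. In the last model of $j$, each $i_n$ is an iteration of $p_n$ of length $\omega_1$ which sends $a_{p_n}$ to $j(a_q)$, and whose last ideal is the trace of $j(I_q)$. By elementarity $k_n$ witnesses $q<p_n$. So $G_A$ is a filter.

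We could also have put any countable ordinal in the range of $e$. So the ordinals $\omega_1^{M_q}$ for $q\in G_A$ are unbounded in $\omega_1$. As $a_q=A\cap\omega_1^{M_q}$, it follows that $A=\bigcup_{q\in G_A}a_q\in L(\R)[G_A]$. By \Capt, each $X\subseteq\omega_1$ is in the range of an iteration of some condition $q$ which sends $a_q$ to $A$. By Fact \ref{fac:it}\ref{it:b}, $X\in L(\R)[G_A]$.
\end{proof}

Large sets exist, so \eqref{main2} implies \eqref{main1}.\qed

\subsection{Proofs of \eqref{main1}$\leftrightarrow$\eqref{main3} and of Cor.~\ref{cor:main}}

With a supercompact cardinal we have \Seal. Then a filter is $L(\UB)$-generic exactly when it meets all universally Baire dense sets, so \eqref{main1} implies \eqref{main3}. If $G$ witnesses \eqref{main3}, every subset of $\omega_1$ is some $j_p(b)$ by Fact \ref{fac:pmax}, and so lies in $L(\R)[G]$ by Fact \ref{fac:it}\ref{it:b}. This gives \eqref{main1} and completes the proof of Theorem \ref{thm:main}.

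The backward implication of Corollary \ref{cor:main} is now clear. For the forward one we must check that $\stUB$ implies $\st$, since the definition of $\stUB$ does not ask that the extension contain $\pow{\omega_1}$. The following lemma does this, by an argument of Todor\v{c}evi\'c \cite{T}.

\begin{lemma}\label{lem:sat}
If $\NS$ is saturated and $G$ is $L(\R)$-generic for $\Pmax$, then $\pow{\omega_1}\subseteq L(\R)[G]$.
\end{lemma}

\begin{proof}
Let $W=L(\R)[G]$. Saturation and a measurable cardinal give $\boldsymbol\delta^1_2=\omega_2$ \cite[Thm.~3.17]{W}, so $\omega_2^W=\omega_2$. The model $W$ satisfies $\ZFC+2^{\aleph_0}=\aleph_2$, and its $H_{\omega_2}$ satisfies every $\Pi_2$-sentence which can be forced over $V$ to hold in $H_{\omega_2}$ \cite[\S\S6--7]{LH}. By \cite{B}, one such sentence is the following: every tree of size and height $\omega_1$ has a map $f$ into $\omega$ such that $t,u$ are comparable whenever $s\le t,u$ and $f(s)=f(t)=f(u)$.

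Let $X\colon\omega_1\to2$. Its proper initial segments are in $W$, and $W$ enumerates $2^{<\omega_1}$ in type $\omega_2$. So $X$ is a branch of a subtree of $2^{<\omega_1}$ which lies in $W$ and has size $\aleph_1$ there. Take $f\in W$ for this tree. It is constant on uncountably many initial segments of $X$; let $s$ be the shortest of them. Then $X=\bigcup\{t\supseteq s:f(t)=f(s)\}\in W$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:formal}}

We use two further results. A supercompact cardinal yields a semiproper forcing of $\MM^{++}$, and $\MM^{++}$ implies that $\NS$ is saturated \cite{FMS}. If $\MM^{++}$ holds, there are class many Woodin cardinals, and all sets of reals in $L(\UB)$ are universally Baire, then $\st$ holds \cite{AS}.

For each countable $M\models T$ fix a generic extension $M^+\models\MM^{++}$, and let $H(M)$ be the $\sigma$-structure $H_{\omega_2}^{M^+}$. By \Seal, $M^+$ satisfies both $\st$ and $\stUB$. Let $T^*$ be the set of sentences true in every $H(M)$.

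Let $N$ be any generic extension of $M$. By \Seal, the predicates $S_\chi$ are universally Baire in $M$ and in $N$. So Lemma \ref{lem:refl} translates each existential $\sigma$-sentence into one and the same sentence about $L(\UB)$ in both models. By \Seal\ and Levy absoluteness,
\begin{equation}\tag{$\dagger$}\label{same}
M,\ N\text{ and }H_{\omega_2}^N\text{ satisfy the same universal $\sigma$-sentences.}
\end{equation}
In particular $T^*_\forall=T_\forall$.

If $\phi$ is an existential $\sigma$-formula, then $F_\phi$ is definable in $L(\UB)$, without parameters, by a formula depending only on $\phi$. So the set of codes for $F_\phi$ is named by a single symbol $S_\chi$ in all the models $M^+$. By Lemma \ref{lem:elim}, $T^*$ proves that $\neg\phi$ is equivalent to an existential formula. Thus $T^*$ is model complete, and it is the model companion of $T$.

It remains to prove the equivalences.
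\begin{description}
\item[\ref{A}$\Rightarrow$\ref{D}]
Work in $M^+$. Given a condition $p$, let $A$ be the image of $a_p$ under a correct iteration. Then $A$ is large and $p\in G_A$. By Lemmas \ref{lem:cap} and \ref{lem:GA}, $G_A$ is $L(\UB)$-generic and the $H_{\omega_2}$ of $L(\UB)[G_A]$ is $H(M)$, which satisfies $\psi$. So no condition forces $\neg\psi^{H_{\omega_2}}$. Hence the sentence in \ref{D} holds in $M^+$, and by \Seal\ it holds in $M$.

\item[\ref{D}$\Rightarrow$\ref{E}]
The sentence in \ref{D} is about $L(\UB)$. It is therefore expressed by an atomic sentence $S_\chi(\emptyset)$, which belongs to $T_\forall$. A model of the theory in \ref{E} satisfies this sentence. By Lemma \ref{lem:sat}, its $H_{\omega_2}$ is that of a $\Pmax$-extension of its $L(\UB)$.

\item[\ref{E}$\Rightarrow$\ref{C}]
By \eqref{same}, each $M^+$ is a model of the theory in \ref{E}. So $M^+\models\psi^{H_{\omega_2}}$, and some partial order of $M$ forces this.

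\item[\ref{C}$\Rightarrow$\ref{B}]
Take a countable $M\models S$ and a generic extension $N$ with $H_{\omega_2}^N\models\psi$. By \eqref{same}, $H_{\omega_2}^N\models S_{\forall\vee\exists}$.

\item[\ref{B}$\Rightarrow$\ref{A}]
Let $H=H(M)$, let $S$ be the theory of $M$, and let $K\models S_{\forall\vee\exists}+\psi$. By \eqref{same}, $H$ and $K$ have the same universal theory. Compactness gives a chain of substructures $H\sqsubseteq K'\sqsubseteq H'$ with $K'\equiv K$ and $H'\equiv H$. By model completeness $H\prec H'$, so the $\Pi_2$-sentence $\psi$ passes from $K'$ to $H$.\qed
\end{description}

\section{Closing remarks on the statements}\label{sec:closing}

We show that the changes \ref{rep1}--\ref{rep3} cannot be avoided.

\subsection{The signature}

\begin{proposition}
Suppose that only bounded $\in$-formulae get predicate symbols, $\NS$ being just one more unary predicate. Then $\forall S\,(S\in X\to\neg\NS(S))$ is not equivalent in $H_{\omega_2}$ to an existential formula, even with predicates from $\UB$. So the theory of $H_{\omega_2}$ is not model complete.
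\end{proposition}

\begin{proof}
Suppose $e(X)$ is such a formula. The sentence $\forall X,S\,(e(X)\wedge S\in X\to\neg\NS(S))$ is universal and true, so by Theorem \ref{thm:inv} it holds in all generic extensions.

Let $X=\{S_n:n<\omega\}$ be a partition of $\omega_1$ into stationary sets, and fix witnesses for $e(X)$. The matrix of $e$ applies $\NS$ to only finitely many sets $y_i$. For each stationary $y_i$ choose $n_i$ such that $y_i\cap S_{n_i}$ is stationary, and take $n$ different from all the $n_i$. Shooting a club through $\omega_1\setminus S_n$ preserves $\omega_1$ and the stationary subsets of $\omega_1\setminus S_n$. So $e(X)$ remains true while $S_n$ becomes nonstationary, a contradiction.
\end{proof}

\subsection{Item \ref{B}}

Let $S\supseteq T$ be complete and $M\models S$. The constructible sets of $M$ are closed under the function symbols, by Shoenfield absoluteness. So they form a $\sigma$-substructure of $M$, and hence a model of $S_\forall$. As $M$ has only countably many constructible reals, this substructure satisfies the universal sentence ``there is no injection of $\omega_1$ into $\pow{\omega}$''. That sentence is thus consistent with every $S_\forall$, although $T^*$ refutes it.

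\subsection{Saturation}

\begin{proposition}\label{prop:sat}
Let $\kappa<\kappa'$ be supercompact. Some forcing of size $\kappa$ makes $\st$ true and $\NS$ precipitous but not saturated.
\end{proposition}

We can arrange $\maxUB$ in advance by collapsing a third supercompact cardinal (see \cite{V}). The extension then satisfies the hypotheses and item (2) of \cite[Thm.~1]{V}, while $\stUB$ fails.

\begin{proof}
Let $f$ be a Laver function for $\kappa$. Let $\ap{P_\alpha:\alpha\le\kappa}$ be the revised countable support iteration whose $\alpha$-th step is
\[
\Coll(\omega_1,|P_\alpha|+\aleph_1)*\dot R_\alpha*\Add(\omega_1,1).
\]
Here $\dot R_\alpha=f(\alpha)$ if this names a semiproper forcing, and $\dot R_\alpha$ is trivial otherwise. Let $G$ be generic, and let $C_\alpha\subseteq\omega_1$ be the set added by the last factor of step $\alpha$. All tails of the iteration are semiproper, and $\kappa=\omega_2^{V[G]}$ \cite[Ch.~X]{Sh}.

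\smallskip
\emph{Precipitousness and $\st$.} Let $h*H$ be $V[G]$-generic for $\Coll(\omega_1,\omega_2)*\dot R$, with $\dot R$ semiproper. The usual use of $f$ gives, in a further extension, an elementary $j\colon V[G]\to M[G*h*H*G']$ with critical point $\kappa$. Here $M$ is as closed in $V$ as we wish, and $G'$ is generic for a semiproper forcing.

Taking $\dot R$ countably closed gives $\MA^+(\sigma\text{-closed})$ in $V[G]$, as in \cite{FMS}. This axiom implies that $\NS$ is precipitous \cite{FMS,Sh87}.

Now let $D,A,x\in V[G]$ be as in \Capt, and let $\dot R$ force $\MM^{++}$ using $\kappa'$. In $V[G*h*H]$ the reinterpretation of $D$ is dense and \Capt\ holds. So this model has a condition $q$ in that set and a correct iteration of $q$ as required for $\ap{A,x}$. They belong to $M[G*h*H]$, and the iteration stays correct after forcing with $G'$. Also $q\in j(D)$, since $j$ embeds a tree for $D$ into a tree for $j(D)$. As $j$ fixes $A$ and $x$, elementarity gives \Capt\ in $V[G]$. Lemma \ref{lem:GA} gives $\st$.

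\smallskip
\emph{Failure of saturation.} Call a countable model $N$ \emph{free on $[\alpha,\lambda)$} if $N\cap\omega_1\notin C_\xi$ for all $\xi\in N\cap[\alpha,\lambda)$. We add one clause to Shelah's proof that the iteration is semiproper.

\begin{claim}
Let $\alpha\le\lambda<\kappa$, with $\alpha$ zero or a successor. In $V[G_\alpha]$, let $N\prec H_\theta$ be countable and contain $\alpha$, $\lambda$ and the iteration, and let $p\in N\cap P_\lambda/G_\alpha$. Then some $q\le p$ forces that $N[\dot G_\lambda]\cap\omega_1=N\cap\omega_1$ and that $N[\dot G_\lambda]$ is free on $[\alpha,\lambda)$.
\end{claim}

We argue by induction on $\lambda$. Note that once $\beta\in N$ has size at most $\aleph_1$, an extension of $N$ with no new countable ordinals has no new ordinals below $\beta$. This applies in $V[G_\beta]$ whenever $\beta$ is a successor.

To go from $\lambda$ to $\lambda+1$, extend the model in three steps. First use a generic condition for the collapse, which adds no ordinals to the model. Next use a semigeneric condition for $R_\lambda$, which by the remark above adds none below $\lambda$. Finally use a generic condition for $\Add(\omega_1,1)$ which keeps $N\cap\omega_1$ out of $C_\lambda$.

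Let $\lambda$ be a limit. After increasing $\alpha$ by the inductive hypothesis, we may assume that either $\cf(\lambda)\le\omega_1$ in $V[G_\alpha]$, or $\cf(\lambda)>|P_\beta|$ for all $\beta<\lambda$. In both cases, for $\beta\in N\cap\lambda$, an extension $N[G_\beta]$ with no new countable ordinals has the same supremum $\gamma$ below $\lambda$ as $N$. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $N$, cofinal in $\gamma$, with each $\alpha_{n+1}$ a successor. List the names for ordinals in $N$ as $\dot\eta_n$, $n<\omega$.

We build conditions $q_n\in P_{\alpha_n}/G_\alpha$ satisfying the conclusion for $\alpha_n$, with $q_{n+1}\restriction\alpha_n=q_n$, together with names for conditions $p=p_0\ge p_1\ge\cdots$. Given $q_n$, work in $V[G_{\alpha_n}]$. Choose $p_{n+1}\le p_n$ in $N[G_{\alpha_n}]\cap P_\lambda/G_{\alpha_n}$ deciding $\dot\eta_n$. Then obtain $q_{n+1}$ by applying the inductive hypothesis to $N[G_{\alpha_n}]$ and $p_{n+1}\restriction\alpha_{n+1}$. Freeness on $[\alpha,\alpha_n)$ persists, by the remark above.

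The limit $q$ of the $q_n$ forces each $p_n$ into the generic filter. Indeed, either $\cf(\lambda)=\omega$ and $\gamma=\lambda$, or the iteration takes a direct limit at $\lambda$ and the support of $p_n$ is bounded in $\gamma$. So each ordinal of $N[G_\lambda]$ lies in $N[G_{\alpha_n}]$ for all large $n$, and if it is below $\lambda$ then it is below some $\alpha_n$. The Claim follows.

Let $\omega_1\le\lambda<\kappa$. By the Claim with $\alpha=0$, the set of $z\in[\lambda]^{\omega}$ such that $z\cap\omega_1\notin C_\xi$ for all $\xi\in z$ is stationary in $V[G_\lambda]$. It stays stationary after the collapse at step $\lambda$, which is proper. So if $\pi\colon\omega_1\to\lambda$ is a bijection in that extension, the set
\[
E_\lambda=\{\delta<\omega_1:\delta\notin C_\xi\text{ for all }\xi\in\pi[\delta]\}
\]
is stationary. It stays so after $R_\lambda$. By genericity of $C_\lambda$, the set $E_\lambda\cap C_\lambda$ is stationary, and it remains stationary in $V[G]$. For $\xi<\lambda$ the set $E_\lambda\cap C_\xi$ is bounded. Hence the sets $E_\lambda\cap C_\lambda$ form an antichain of size $\aleph_2$ in $\pow{\omega_1}/\NS$.
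\end{proof}

Precipitousness in $V$ played no part in the proof of Theorem \ref{thm:main}, and we do not know whether it comes for free.

\begin{question}
Do $\st$ and class many Woodin cardinals imply that $\NS$ is precipitous?
\end{question}

\end{document}
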